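\documentclass[10pt]{article}
\usepackage[left=1.2in, right=1.2in, top=1in, bottom=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Reg}{Reg}

\title{Learning in Strategic Queuing with Finite Buffers:\\ When Do Buffers Help?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider queues that use no-regret learning to send packets to servers with buffers of size $b$. Let $\lambda$ and $\mu$ be the total arrival and service rates, and let $\lmax$ be the largest arrival rate. For $b=1$, \citet{PFT} proved that high-probability no-regret learning is stable when $\lambda<(1-\lmax)\mu$ and that the overprovisioning factor $1/(1-\lmax)$ is tight. They asked how this factor scales with the buffer size.

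We first strengthen their theorem. Our stability condition holds for every $b$, needs regret bounds only in expectation, and gives exponential tails for the backlog. It is strictly less demanding than theirs on every instance, and it also contains their single-queue threshold, the Hamacher sum. For identical servers with $b=1$, it is necessary and sufficient for every vector of arrival rates.

We then answer their question. Over all no-regret learners and server priorities, the tight factor is exactly $1/(1-\lmax)$ for \emph{every} buffer size, and no priority rule brings it to $1$ as $b$ grows. However, if the learners have regret at most $\delta W$ on periods of a fixed length $W$, with $\delta<1-\lmax$, then the factor is $1+O\bigl(\frac Wb\log^2\frac bW\bigr)$ for large $b/W$, uniformly in the numbers of queues and servers. The transition between the two regimes occurs at $b$ of order $W$.
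\end{abstract}

\section{Introduction}\label{sec:introduction}

In a strategic queuing system, each router holds a queue of packets and learns on its own where to send them. It sees only whether its packets are accepted, and it aims only to do as well as the best fixed server in hindsight. Such routers may leave some servers idle while their own queues grow. The cost of this behavior is measured by the \emph{overprovisioning factor}, the ratio of service capacity to traffic that is needed to keep the queues bounded.

\citet{GT20,GT23} introduced this question for servers without buffers. \citet{Abel} gave each server room for one packet and bounded the factor between $2$ and $3$ for arrival rates below $1/2$. \citet{PFT} determined it exactly: under high-probability no-regret learning, the system is stable if
\begin{equation}\label{eq:old}
\lambda<(1-\lmax)\,\mu,
\end{equation}
and the constant $1-\lmax$ cannot be increased. By a separate argument, they showed that the threshold for a single queue is the Hamacher sum $\rho/(1+\rho)$ of the service rates $\mu_j$, where $\rho=\sum_j\mu_j/(1-\mu_j)$.

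These results leave two gaps. Condition~\eqref{eq:old} is tight only in the worst case, and it does not recover the single-queue threshold. Moreover, the analysis covers only single-packet buffers. With large buffers a central scheduler needs almost no spare capacity, and \citet{PFT} ask how much learners need. We address both points.

\subsection{Our Results}

\paragraph{A Sharper Stability Condition (Section~\ref{sec:stability}).}
We show (Theorem~\ref{thm:main}) that, for every buffer size and priority rule, the system is stable if
\begin{equation}\label{eq:new}
\lambda-\theta\lmax<(1-\lmax)\sum_{j=1}^m\mu_j\min\Bigl\{1,\frac{1-\theta}{1-\mu_j}\Bigr\}
\qquad\text{for some }\theta\in[0,\mu_{\max}].
\end{equation}
The learners need only have no regret in expectation, and the backlog has a bounded exponential moment. The choice $\theta=0$ gives~\eqref{eq:old}. For a single queue, $\theta=\mu_{\max}$ gives the Hamacher sum. The choice $\theta=\mu_{\min}$ gives
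\begin{equation}\label{eq:simple}
\lambda<(1-\lmax)\,\mu+\lmax\,\mu_{\min},
\end{equation}
which improves on~\eqref{eq:old} for every instance. For identical servers with single-packet buffers, \eqref{eq:simple} is the exact stability region (Theorem~\ref{thm:identical}). For example, take two queues of rate $x$ and two servers of rate $0.9$. Condition~\eqref{eq:old} covers $x<9/19\approx0.47$, while the exact threshold is $18/29\approx0.62$.

\paragraph{The Tight Factor for Every Buffer Size (Section~\ref{sec:lower}).}
We prove that the tight overprovisioning factor is $1/(1-\lmax)$ for every $b$ (Corollary~\ref{cor:tight}). In the matching example no two packets ever collide, and each server gives priority to the queue it accepted from most recently. Other priorities do not remove the inefficiency (Theorem~\ref{thm:lower}). With uniformly random priorities, at least half of the excess capacity $\lmax/(1-\lmax)$ is needed for every $b$. With any priority rule, the factor is at least $(e^{\lmax}-1)/\lmax>1$ for every $b$.

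\paragraph{Buffers Larger than the Learning Period (Section~\ref{sec:large}).}
The learners in these examples have low regret only on periods that are long compared with $b$. We show that this is unavoidable. Suppose that expected regret is at most $\delta W$ on each period of $W$ steps, and let $\gamma=1-\lmax-\delta>0$. Then buffers of size
\[
O\Bigl(\frac{W}{\gamma^4\eps}\log^2\frac{2}{\gamma\eps}\Bigr)
\]
make every system with $\lambda\le(1-\eps)\mu$ stable (Theorem~\ref{thm:large}). The bound has no further dependence on the system, and its linear dependence on $W$ is necessary. In particular, periodically restarted EXP3 comes arbitrarily close to the centralized capacity once the buffers are large enough.

\subsection{Related Work}

\paragraph{Strategic Learning in Queuing Systems.}
Learning to select servers was studied by \citet{KSJS} for a single queue, and by \citet{GT20,GT23} and \citet{FHL} for competing no-regret queues without buffers. The closest work is that of \citet{PFT}. From them we take the idea of adding a multiple of one long queue to the total backlog, so that idle servers are paid for by that queue's regret guarantee. Our sharper condition comes from also counting the slots won by that queue itself, and from weighting the servers unequally. In Section~\ref{sec:large} we discount recently arrived packets. This is related to the age-based potential of \citet{GT20} and the truncated potential of \citet{Abel}. To pass from drift to stability we use the exponential method of \citet{Hajek}.

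\paragraph{Reaching Capacity with Prescribed Policies.}
\citet{SBP} and \citet{FLW} design decentralized protocols that need no overprovisioning in bufferless models. The tradeoff between buffer size and throughput has been studied for designed network control policies, for instance by \citet{GLS} and \citet{SN}. Our guarantees assume nothing about the routers beyond a regret bound.

\section{Preliminaries}\label{sec:preliminaries}

We write $[k]=\{1,\dots,k\}$ and $x^+=\max\{x,0\}$. We use the Azuma--Hoeffding inequality in the following form. Suppose that each of $k$ successive random variables, given the past, has nonpositive mean and lies in an interval of length $w$. Then their sum is at least $x>0$ with probability at most $\exp(-2x^2/(kw^2))$.

\subsection{No-Regret Learning}

At step $t$ a learner picks $a_t\in[m]$ and receives $u_t(a_t)$. Here $u_t(j)\in[0,1]$ is the utility of action $j$ at that step on the realized history. The regret against $j$ on an interval $I$ is
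\[
\Reg_I(j)=\sum_{t\in I}\bigl(u_t(j)-u_t(a_t)\bigr).
\]
Following \citet{PFT}, a learner has \emph{no regret with high probability} if for each $\eta>0$ there is a function $r_\eta(T)=o(T)$ with the following property. On any interval $I$ of sufficiently large length $T$, and given any earlier history, $\max_j\Reg_I(j)\le r_\eta(T)$ with probability at least $1-\eta$. Our unstable examples satisfy this definition. As in earlier work, it is a property of the play in the system at hand.

Our stability theorems need less. Cut time into consecutive \emph{periods} of $W$ steps. A \emph{$(W,\delta)$-learner} satisfies
\[
\E\bigl(\Reg_I(j)\mid\mathcal F\bigr)\le\delta W
\]
for every period $I$, every action $j$, and every history $\mathcal F$ before $I$. It is then also a $(kW,\delta)$-learner for each positive integer $k$. A learner has \emph{no regret in expectation} if for every $\delta>0$ it is a $(W,\delta)$-learner for some $W$. The high-probability property implies this one, because $\Reg_I(j)\le|I|$.

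For $m\ge2$, the bandit algorithm EXP3 of \citet{Auer}, tuned for $W$ rounds, has expected regret at most $\sqrt{2Wm\ln m}$ against each fixed action, even when the adversary is adaptive \citep[Theorem~3.1]{BCB}. Restarting it in each period thus gives a $(W,\delta)$-learner whenever $W\ge2m\ln m/\delta^2$.

\subsection{Strategic Queuing Systems}

There are $n$ queues with arrival rates $\lambda_i\in(0,1)$ and $m$ servers with service rates $\mu_j\in(0,1)$. Each server has a buffer for $b\ge1$ packets, and the system starts empty. A step has four stages.
\begin{enumerate}
\item Queue $i$ receives a packet with probability $\lambda_i$.
\item Each nonempty queue sends one packet to a server of its choice.
\item A server with $f$ free slots that is sent $k$ packets accepts $\min\{f,k\}$ of them, selected by its \emph{priority rule}. The other packets stay in their queues.
\item If server $j$ holds a packet, it serves one packet with probability $\mu_j$.
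\end{enumerate}
All arrival and service coins are independent. For $b=1$ this is the model of \citet{PFT}. We call a server \emph{busy} in a step if it holds a packet after stage~3, and \emph{full} if it holds $b$ packets after stage~3.

We set $u^i_t(j)=1$ if queue $i$ is nonempty at step $t$ and server $j$ would accept its packet, with the choices of the other queues held fixed. Otherwise $u^i_t(j)=0$. In particular, $u_t^i(j)=1$ whenever queue $i$ is nonempty and server $j$ is not full.

Priority rules are arbitrary unless specified. The \emph{uniform} rule ranks the queues in a fresh random order at each step. The \emph{incumbent} rule ranks them by the last step in which the server accepted one of their packets, most recent first, with ties broken by index.

Let $\lambda=\sum_i\lambda_i$, $\mu=\sum_j\mu_j$ and $\lmax=\max_i\lambda_i$, and let $\mu_{\min}$ and $\mu_{\max}$ be the extreme service rates. Let $N(t)$ be the number of packets waiting at the queues after step $t$. The system is \emph{stable} if $\sup_t\E N(t)<\infty$, and \emph{exponentially stable} if $\sup_t\E e^{aN(t)}<\infty$ for some $a>0$. The \emph{tight overprovisioning factor} of a family of systems is the supremum of $\mu/\lambda$ over its unstable members.

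\section{Stability of Queuing Systems}\label{sec:stability}

For $\theta\in[0,\mu_{\max}]$, define
\[
w_j=\min\Bigl\{1,\frac{1-\theta}{1-\mu_j}\Bigr\},\qquad C(\theta)=\sum_{j=1}^m w_j\mu_j .
\]
The fastest server has weight $1$, so $C(\theta)\ge\mu_{\max}\ge\theta$.

\begin{theorem}\label{thm:main}
Fix any buffer size and priority rule. If all queues are $(W,\delta)$-learners and
\[
\lambda-\theta\lmax<(1-\lmax-\delta)\,C(\theta)\qquad\text{for some }\theta\in[0,\mu_{\max}],
\]
then the system is exponentially stable. In particular, condition~\eqref{eq:new} suffices if all queues have no regret in expectation.
\end{theorem}

We have $C(\theta)=\mu$ for $\theta\le\mu_{\min}$, which gives~\eqref{eq:old} and~\eqref{eq:simple}. We also have $C(\mu_{\max})=(1-\mu_{\max})\rho$. So for one queue, condition~\eqref{eq:new} with $\theta=\mu_{\max}$ reads $\lambda<(1-\lambda)\rho$, that is, $\lambda<\rho/(1+\rho)$.

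We group the periods into \emph{epochs} of $T$ steps, where $T$ is a multiple of $W$. When we analyze one epoch, $\E$ and $\Pr$ are conditional on the history before it. Let $N_i$ be the length of queue $i$ at the start of the epoch, and let $N=\sum_iN_i$. For a quantity $X$ measured at the start, $X'$ is its value at the end and $\Delta X=X'-X$. During the epoch, $A_i$ packets arrive at queue $i$, server $j$ accepts $P_{ij}$ packets from queue $i$, and server $j$ serves $S_j$ packets. We write $P_i=\sum_jP_{ij}$ and $P^j=\sum_iP_{ij}$, and we denote the totals by $A$, $P$ and $S$. A queue with $N_i\ge T$ sends a packet in every step of the epoch.

The following criterion lets us study one long queue at a time, so we never need to know which queue will be the longest. This is why regret bounds in expectation suffice.

\begin{lemma}[Drift Criterion]\label{lem:drift}
Let $\kappa\ge0$ and $c>0$, and let $G$ be a uniformly bounded quantity determined by the history at epoch boundaries. Suppose that in every epoch, every queue with $N_i\ge T$ satisfies
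\[
\E(\Delta N+\kappa\Delta N_i+\Delta G)\le-c.
\]
Then the system is exponentially stable.
\end{lemma}

\begin{proof}
Since $\Delta N_i\le T$, we may replace $\kappa$ by $\kappa+c/(2T)$ and $c$ by $c/2$. So assume $\kappa>0$. Put $\Phi_i=N+\kappa N_i+G$, choose a constant $B\ge c$ with $|\Delta\Phi_i|\le B$ for all $i$, and let $a=c/(2B^2)$. We always have $e^{a\Delta\Phi_i}\le2$. If $N_i\ge T$, the inequality $e^x\le1+x+x^2$ for $|x|\le1$ gives $\E e^{a\Delta\Phi_i}\le1-ac/2$.

Let $V=\sum_ie^{a\Phi_i}$ and $M=\max_iN_i$. The terms with $N_i<T$ add up to at most $ne^{-a\kappa(M-T)}V$, so
\[
\E V'\le\bigl(1-ac/2+2ne^{-a\kappa(M-T)}\bigr)V.
\]
This is at most $(1-ac/4)V$ once $M$ exceeds a constant. For smaller $M$, the value $V'$ is bounded by a constant. Hence $\E V'\le(1-ac/4)V+O(1)$, and the unconditional mean of $V$ stays bounded over all epochs. Finally, $V\ge e^{a(N+G)}$, and the backlog grows by at most $nT$ within an epoch.
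\end{proof}

Next we combine the regret guarantees of one long queue against all the servers.

\begin{lemma}\label{lem:weighted}
If queue $i$ is a $(W,\delta)$-learner and $N_i\ge T$, then
\[
\E P+\bigl(C(\theta)-\theta\bigr)\E P_i\ge(1-\delta)\,C(\theta)\,T-mb.
\]
\end{lemma}

\begin{proof}
Fix a server $j$. Let $I_{jt}$ indicate that it is busy at step $t$, and let $J_{ijt}$ indicate that it accepts the packet of queue $i$ at that step. Then
\[
u^i_t(j)\ge1-I_{jt}+J_{ijt}.
\]
Indeed, the right side is $1$ if the server is not busy or accepts this packet, and in both cases $u_t^i(j)=1$. Otherwise the right side is $0$.

The service coin at step $t$ is independent of $I_{jt}$, so $\E S_j=\mu_j\sum_t\E I_{jt}$. The regret guarantee therefore gives
\[
\E P_i\ge(1-\delta)T-\E S_j/\mu_j+\E P_{ij}.
\]
Since $S_j\le P^j+b$, we obtain
\begin{equation}\label{eq:perserver}
\mu_j\bigl((1-\delta)T-\E P_i\bigr)\le\E(P^j-\mu_jP_{ij})+b.
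\end{equation}
The weights satisfy $w_j\le1$ and $w_j(1-\mu_j)\le1-\theta$, so
\[
w_j(P^j-\mu_jP_{ij})=w_j(P^j-P_{ij})+w_j(1-\mu_j)P_{ij}\le P^j-\theta P_{ij}.
\]
Multiplying~\eqref{eq:perserver} by $w_j$ and summing over $j$ gives $C(\theta)\bigl((1-\delta)T-\E P_i\bigr)\le\E P-\theta\,\E P_i+mb$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\kappa=C(\theta)-\theta\ge0$ and $G=0$. If $N_i\ge T$, Lemma~\ref{lem:weighted} gives
\[
\E(\Delta N+\kappa\Delta N_i)\le(\lambda+\kappa\lmax)T-\E P-\kappa\,\E P_i
\le\bigl(\lambda-\theta\lmax-(1-\lmax-\delta)C(\theta)\bigr)T+mb.
\]
This is a negative constant for large $T$, so Lemma~\ref{lem:drift} applies. For the last claim, choose $\delta>0$ small enough to preserve the strict inequality in~\eqref{eq:new}, and take a common multiple of the queues' period lengths.
\end{proof}

We now show that nothing is lost when the servers are identical. The learners in the example randomize uniformly, as in the single-queue examples of \citet{Abel} and \citet{PFT}.

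\begin{theorem}\label{thm:identical}
Let $b=1$, let all servers have rate $\sigma$, and let the arrival rates be arbitrary. The system is stable for all priority rules and all learners with no regret with high probability if and only if
\[
\lambda<(1-\lmax)\,m\sigma+\lmax\,\sigma.
\]
\end{theorem}

\begin{proof}
Sufficiency is Theorem~\ref{thm:main} with $\theta=\sigma$. Suppose that the inequality fails, and let queue $1$ have rate $\lmax$. Let all servers use the same fixed priority order, with queue $1$ last. Let every queue choose a server uniformly and independently at each step.

\emph{The queues have no regret.} Fix $i$ and $j$, and put $\xi_t=u^i_t(j)-u^i_t(a^i_t)$. If a step ends with all buffers empty, the law of the subsequent process is invariant under permuting the servers. Moreover, $a_t^i$ is uniform and independent of the vector $u_t^i$. So every later $\xi_t$ has conditional mean zero. Each step ends with all buffers empty with conditional probability at least $\sigma^m$. Hence, given the history through step $s<t$, the mean of $\xi_t$ is at most $(1-\sigma^m)^{t-s-1}$ in absolute value. It follows that $\E\bigl(\Reg_I(j)^2\bigr)\le(1+2\sigma^{-m})|I|$, given any history before $I$. Chebyshev's inequality and a union bound over $j$ give the high-probability property.

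\emph{The system is unstable.} Consider the first $T$ steps. Let $v_t(j)$ indicate that server $j$ starts step $t$ empty and that no queue other than queue $1$ sends to it. In the notation of Lemma~\ref{lem:weighted}, $v_t(j)=1-I_{jt}+J_{1jt}$. When queue $1$ is nonempty, its packet is accepted with conditional probability $\frac1m\sum_jv_t(j)$. Let $Z$ count the steps in which the whole system is empty after the arrivals. In those steps $\sum_jv_t(j)=m$ and queue $1$ sends nothing. Therefore
\[
m\,\E P_1\le mT-\E S/\sigma+\E P_1-m\,\E Z.
\]
Substituting $\E S\ge\lambda T-\E N(T)-m$ and $\E P_1\ge\lmax T-\E N(T)$ gives
\[
\bigl(\lambda-(1-\lmax)m\sigma-\lmax\sigma\bigr)T+m\sigma\,\E Z\le\bigl(1+(m-1)\sigma\bigr)\E N(T)+m.
\]
The first term is nonnegative, so stability would keep $\E Z$ bounded. But under stability there is an integer $k$ such that, at each time, the system holds at most $k$ packets with probability at least $1/2$. With a fixed positive probability, the next $k+1$ steps have no arrivals and only successful service attempts. The last of these steps is then counted by $Z$. Thus $\E Z$ grows linearly in $T$, a contradiction.
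\end{proof}

\section{Overprovisioning for Every Buffer Size}\label{sec:lower}

Theorem~\ref{thm:main} does not improve as $b$ grows. We now show that, in the worst case, it cannot. The strategies in this section are deterministic and use no feedback.

\begin{theorem}\label{thm:lower}
Fix $\lmax\in(0,1)$ and $\eps\in(0,1)$. For every $b\ge1$ and each case below, there is an unstable system with $\mu/\lambda\ge(1-\eps)\alpha$ in which every queue has rate $\lmax$ and has no regret with high probability.
\begin{enumerate}
\item[(i)] The servers use the incumbent rule, and $\alpha=1/(1-\lmax)$.
\item[(ii)] The servers use the uniform rule, and $\alpha=(1-\lmax/2)/(1-\lmax)$.
\item[(iii)] There is one queue, so priorities play no role, and $\alpha=(e^{\lmax}-1)/\lmax$.
\end{enumerate}
In (i) and (ii), the queues are $(W,\delta)$-learners whenever $\delta W\ge cb$, where $c$ depends only on $\lmax$ and $\eps$.
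\end{theorem}

Together with Theorem~\ref{thm:main}, part (i) determines the factor.

\begin{corollary}\label{cor:tight}
For every $b\ge1$ and $\lmax\in(0,1)$, the tight overprovisioning factor for no-regret learning under arbitrary priorities is $1/(1-\lmax)$. This holds for no regret in expectation and for no regret with high probability.
\end{corollary}

All three examples are periodic. The next lemma reduces their analysis to one cycle.

\begin{lemma}\label{lem:cycle}
Split time into cycles of $\Gamma$ steps, and let $d>0$. Suppose that the following hold given any history before a cycle.
\begin{enumerate}
\item[(a)] The expected number of packets accepted from queue $i$ in the cycle is at most $(\lambda_i-d)\Gamma$.
\item[(b)] If the cycle is \emph{saturated}, meaning that every queue starts it with at least $\Gamma$ packets, then each queue has nonpositive expected regret on it against each server.
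\end{enumerate}
Then the system is unstable and all queues have no regret with high probability. Moreover, given any history before an interval $I$, we have $\E\Reg_I(j)\le c\,\Gamma$, where $c$ depends only on $n$ and $d$.
\end{lemma}

\begin{proof}
By (a), the expected queue lengths grow linearly. Fix $I$ and condition on the history before it. By (a) and Azuma--Hoeffding, a given queue has fewer than $\Gamma$ packets after $k>1/d$ complete cycles of $I$ with probability at most $\exp(-(kd-1)^2/(2k))$. These bounds are summable, so the expected number of unsaturated cycles is bounded in terms of $n$ and $d$.

Each unsaturated cycle adds at most $\Gamma$ to the regret, as does each of the at most two incomplete cycles. By (b), the other cycles contribute a supermartingale with increments in $[-\Gamma,\Gamma]$. This proves the bound in expectation. Markov's inequality, Azuma--Hoeffding and a union bound over $j$ give $\max_j\Reg_I(j)=O(\sqrt{|I|})$ with any fixed probability below $1$.
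\end{proof}

In the first two examples, each queue uses one server at a time and slowly rotates. Many servers are unused at any moment, but no fixed server is unused often enough to cause regret.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(i) and (ii)]
Set $p=0$ in case (i) and $p=1/2$ in case (ii). Take $n\ge2$ queues and $m$ servers of rate $\sigma<\lmax$, where $m$ is the largest integer with
\begin{equation}\label{eq:choice}
(m-n)(1-\sigma)<(1-p)(n-1)\sigma.
\end{equation}
Then $m\ge n$, and $m/n\to(1-p\sigma)/(1-\sigma)$ as $n\to\infty$. Choose $\sigma$ close to $\lmax$ and then $n$ large, so that $\mu/\lambda=m\sigma/(n\lmax)\ge(1-\eps)\alpha$. These choices do not depend on $b$.

A cycle consists of $m$ phases of $L$ steps. In phase $k$, queue $i$ sends to server $i+k$ modulo $m$. In one phase, a server accepts at most $b+\sigma L$ packets in expectation. So (a) holds with $d=(\lmax-\sigma)/2$ as soon as $L\ge b/d$.

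To check (b), fix a saturated cycle, a queue $i$ and a server $j$. In each phase, the server used by $i$ is always busy, and each service in the first $L-1$ steps is followed by an acceptance. So $i$ has expected utility at least $\sigma(L-1)$ per phase. In the one phase in which $i$ uses $j$, its regret against $j$ is zero. In each of the $m-n$ phases in which $j$ is unused, its expected regret is at most $(1-\sigma)L+1$.

In each of the other $n-1$ phases, another queue $i'$ sends to $j$ at every step. The content of the buffer after stage~3 starts at $1$ or more and never decreases. It increases after each failed service until it reaches $b$. The expected number of steps up to and including the first full one is therefore at most $b/(1-\sigma)$. Each later step starts with one free slot if the previous service succeeded, and with none otherwise. Under the uniform rule, $i$ would win such a slot with probability $1/2$. Under the incumbent rule, $i$ could win only the first such slot, since afterwards $i'$ is ranked first. Thus the expected sum of $u^i_t(j)$ over the phase is at most $b/(1-\sigma)+1+p\sigma L$.

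Adding up the phases, the expected regret on the cycle is at most
\[
\bigl[(m-n)(1-\sigma)-(1-p)(n-1)\sigma\bigr]L+m\Bigl(2+\frac b{1-\sigma}\Bigr).
\]
By~\eqref{eq:choice}, this is negative when $L$ is a large enough multiple of $b$, with the multiple independent of $b$. Lemma~\ref{lem:cycle} with $\Gamma=mL$ now gives all the claims.
\end{proof}

A single queue can obtain a similar effect by visiting a slowly moving set of servers in round-robin order.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(iii)]
Choose $\nu\in(0,\lmax)$ and $k\ge2$, and set
\[
\sigma=\nu/k,\qquad\beta=\sum_{s=0}^{k-1}(1-\sigma)^{-s}>k,\qquad m=\lceil\beta\rceil-1\ge k.
\]
Take $m$ servers of rate $\sigma$. As $k\to\infty$, the capacity $m\sigma$ tends to $e^\nu-1$. So $\mu/\lambda\ge(1-\eps)\alpha$ for $\nu$ close to $\lmax$ and $k$ large.

A cycle has $m$ phases. In phase $\ell$, the queue visits servers $\ell+1,\dots,\ell+k$ modulo $m$ in order, and it does so $L$ times. Each of these servers accepts at most $b+\nu L$ packets in expectation during the $kL$ steps of the phase. Hence (a) holds for large $L$.

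Now fix a saturated cycle. Call a server \emph{closed} in a step if it starts the step with $b$ packets. The regret against $j$ is the total number of rejections minus the number of steps in which $j$ is closed. Let $r$ be the expected number of rejections at one server in one phase, if that server is empty just before its first visit. Then $r\ge(1-\nu)L-b$. For any other initial content, this expectation differs from $r$ by at most $b$. To see this, run two copies of the server with the same coins. Their contents stay ordered and the gap never grows. The gap shrinks by one whenever exactly one copy rejects.

Consider the $k$ steps that follow a visit to $j$, ending with the next visit in the same phase. If $j$ is not full at the first visit, it is closed in none of these steps. If it is full, it is closed in the $s$-th step with probability $(1-\sigma)^s$, and the next visit is rejected with probability $(1-\sigma)^k$. In both cases, the expected number of closed steps is $\beta$ times the probability of that rejection. Server $j$ is used in $k$ phases, so the expected regret on the cycle is at most
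\[
mk(r+b)-k\beta(r-b-1).
\]
Since $m<\beta$ and $r\to\infty$ as $L\to\infty$, this is negative for large $L$. Lemma~\ref{lem:cycle} applies.
\end{proof}

\section{Buffers Larger than the Learning Period}\label{sec:large}

In Section~\ref{sec:lower} the buffer size was fixed first and the learners second. We now reverse the order.

\begin{theorem}\label{thm:large}
There is an absolute constant $c_0$ with the following property. Suppose that all queues are $(W,\delta)$-learners with $\gamma:=1-\lmax-\delta>0$, and that $\lambda\le(1-\eps)\mu$ for some $\eps\in(0,1)$. If
\[
b\ge\frac{c_0W}{\gamma^4\eps}\ln^2\frac2{\gamma\eps},
\]
then the system is exponentially stable under every priority rule.
\end{theorem}

Fix $\lmax$ and $\delta\in(0,1-\lmax)$. As $b/W\to\infty$, the tight factor for $(W,\delta)$-learners is thus $1+O\bigl(\frac Wb\log^2\frac bW\bigr)$. As $b/W\to0$, it is at least $1/(1-\lmax)-o(1)$ by Theorem~\ref{thm:lower}(i).

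Before the formal proof, we outline the argument.

\begin{proof}[Proof Sketch of Theorem~\ref{thm:large}]
Let $D$ be the total free space in the buffers. If $D$ is much smaller than $\mu b$, few servers can be idle, and the number of packets in the whole system falls. If $D$ is much larger than $\mu W$, there are two possibilities. Some server may be unlikely to fill, and then the regret bounds force the queues to clear packets at least as fast as they arrive, apart from the newest ones. Otherwise every server has a fair chance of filling, and then a number of packets comparable to $D$ leaves the queues. In both cases the number of old waiting packets does not grow. When $b\gg W$ the two ranges of $D$ overlap, and a soft maximum of the two counts serves as a potential.
\end{proof}

We use the notation of Section~\ref{sec:stability}, with the parameters
\begin{gather*}
\eta=\frac{\gamma\eps}{64},\qquad\Lambda=\ln\frac1\eta,\qquad K=\Bigl\lceil\frac{32\Lambda}{\gamma^2}\Bigr\rceil,\qquad T=KW,\qquad\kappa=\frac{\eps\mu}4,\\
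H=4\Bigl(\mu+\frac1\eps\Bigr)T,\qquad R=\frac{48H}\gamma,\qquad L=\frac{17\Lambda R}\gamma.
\end{gather*}
Since $L/(1+\eps\mu)=O(W\Lambda^2/(\gamma^4\eps))$, we can choose $c_0$ so that
\begin{equation}\label{eq:b}
b-T\ge\frac{10L}{1+\eps\mu}.
\end{equation}

The \emph{regular arrivals} of queue $i$ in an epoch are $\bar A_i=A_i$ if $A_i\le(\lmax+\gamma/4)T$ and $A\le H$, and $\bar A_i=0$ otherwise. Let $\bar A=\sum_i\bar A_i$. The number of \emph{new} packets in queue $i$ at the end of the epoch is $Y_i'=\min\{N_i',\bar A_i\}$. This defines $Y_i$ at the start of the next epoch, and $Y_i=0$ in the first epoch. Thus
\[
Y_i\le\min\{N_i,(\lmax+\gamma/4)T\},\qquad Y:=\sum_iY_i\le H.
\]
Let $D_j$ be the free space of server $j$ at the start of the epoch, and let $D=\sum_jD_j$. Define
\[
Q=N-D,\qquad\Psi=N-Y,\qquad\Phi=R\ln\bigl(e^{(Q+L)/R}+e^{\Psi/R}\bigr).
\]
Here $Q+mb$ counts all packets in the system, and $\Psi$ counts the old waiting packets. Note that $\Phi-N$ is bounded.

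Let $h=e^{(\Psi-\Phi)/R}$ be the weight of $\Psi$ in the soft maximum. Since $h/(1-h)=e^{(D-Y-L)/R}$ and $0\le Y\le R$, we have
\begin{equation}\label{eq:h}
h\le\eta\quad\text{if }D<16R/\gamma,\qquad\qquad1-h\le\eta\quad\text{if }D>2L.
\end{equation}

We first split the change in $\Phi$ into three terms. Put $\varphi(x)=R(e^{x/R}-1)$, and let
\[
X=\sum_i(Y_i-P_i)^+,\qquad Z=\min\{X,\,2H-P\}.
\]

\begin{lemma}\label{lem:split}
We have $\Delta\Phi\le(A-\bar A)+(1-h)\varphi(\Delta Q)+h\varphi(Z)$ and $\E(A-\bar A)\le2\eta\mu T$.
\end{lemma}

\begin{proof}
For each queue,
\[
N_i'-Y_i'=(N_i+A_i-P_i-\bar A_i)^+\le(N_i-Y_i)+(Y_i-P_i)^++(A_i-\bar A_i).
\]
So $\Delta\Psi\le X+(A-\bar A)$. Also $\Delta\Psi\le A-P+Y\le2H-P+(A-\bar A)$. Hence $\Delta\Psi\le Z+(A-\bar A)$, and
\[
\Delta\Phi=R\ln\bigl((1-h)e^{\Delta Q/R}+he^{\Delta\Psi/R}\bigr)\le(A-\bar A)+R\ln\bigl((1-h)e^{\Delta Q/R}+he^{Z/R}\bigr).
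\]
The first claim follows from $\ln y\le y-1$.

A sum $U$ of independent Bernoulli variables satisfies $\E(U\one_{\{U>x\}})\le\E(U)\Pr(U>x-1)$, as one sees by conditioning on each summand. Since $T\ge8/\gamma$, Hoeffding's inequality gives
\[
\Pr\bigl(A_i>(\lmax+\gamma/4)T-1\bigr)\le e^{-\gamma^2T/32}\le\eta.
\]
Since $\E e^A\le e^{2\lambda T}$, we also have $\Pr(A>H-1)\le e^{2\lambda T-H+1}\le e^{-T}\le\eta$. Together these give $\E(A-\bar A)\le2\eta\lambda T$.
\end{proof}

The term involving $Q$ is controlled by the service process alone.

\begin{lemma}\label{lem:service}
$(1-h)\,\E\varphi(\Delta Q)\le-(1-h)\kappa T+3\eta\mu T$.
\end{lemma}

\begin{proof}
We have $\Delta Q=A-S$. The servers that start with at least $T$ packets are busy throughout the epoch. Let $\mu_0$ be their total rate. Their service coins are independent of the arrivals, and $R\ge8/\eps$, so
\[
\ln\E e^{\Delta Q/R}\le\lambda T(e^{1/R}-1)+\mu_0T(e^{-1/R}-1)\le\frac xR,\qquad\text{where }x=(\lambda-\mu_0+\kappa)T.
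\]
Thus $\E\varphi(\Delta Q)\le\varphi(x)$. Since $x\le\mu T\le R$, this is at most $2\mu T$. If $D>2L$, the claim now follows from~\eqref{eq:h} and $\kappa\le\mu$.

Suppose that $D\le2L$. By~\eqref{eq:b}, the number of servers that start with fewer than $T$ packets is at most $\lfloor(1+\eps\mu)/5\rfloor\le\eps\mu/4=\kappa$. Each has rate below $1$, so $\mu_0\ge\mu-\kappa$ and $x\le-2\kappa T$. As $2\kappa T\le R$, we get $\varphi(x)\le-\kappa T$.
\end{proof}

We now use the regret guarantee. Let $\mathcal F_k$ be the history before the $k$-th period of the epoch. Call this period \emph{crowded} if, given $\mathcal F_k$, every server has probability greater than $\gamma/4$ of being full at some step of the period. Let $\tau$ be the first crowded period, with $\tau=\infty$ if there is none, and put $p=\Pr(\tau\le K)$.

\begin{lemma}\label{lem:learning}
The following bounds hold.
\begin{enumerate}
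\item[(a)] If $N_i\ge T$, then $\E\Delta N_i\le(p-3\gamma/4)T$.
\item[(b)] $\E X\le(p+\eta)Y$.
\item[(c)] $\Pr(P\ge\gamma D/8)\ge p\gamma/8$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F_{ik}$ be the number of rejections suffered by queue $i$ in period $k$, and let $F_i=\sum_kF_{ik}$. The regret of $i$ against $j$ in that period is at least $F_{ik}$ minus the number of steps in which $j$ is full. If the period is not crowded, some server has conditional probability at most $\gamma/4$ of ever being full in it. Comparing with that server gives
\begin{equation}\label{eq:reject}
\E(F_{ik}\mid\mathcal F_k)\le(\delta+\gamma/4)W\qquad\text{on the $\mathcal F_k$-measurable event }\{\tau>k\}.
\end{equation}

(a) By~\eqref{eq:reject}, $\E F_i\le(\delta+\gamma/4+p)T$. If $N_i\ge T$, then $\Delta N_i=A_i-T+F_i$, and the bound follows from $\lmax+\delta=1-\gamma$.

(b) Suppose that $P_i<Y_i$. Since $Y_i\le N_i$, queue $i$ sends at every step, so
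\[
F_i=T-P_i>(1-\lmax-\gamma/4)T=(\delta+3\gamma/4)T.
\]
If also $\tau=\infty$, then $\sum_k\one_{\{\tau>k\}}\bigl(F_{ik}-(\delta+\gamma/4)W\bigr)>\gamma T/2$. By~\eqref{eq:reject} and Azuma--Hoeffding, this has probability at most $e^{-\gamma^2K/2}\le\eta$. Hence $\Pr(P_i<Y_i)\le p+\eta$, which gives (b).

(c) Let $\hat P$ be the sum of $D_j$ over the servers that are full at some step of the epoch. Each such server accepts at least $D_j$ packets, so $\hat P\le\min\{P,D\}$. On the event $\{\tau=k\}$ we have $\E(\hat P\mid\mathcal F_k)\ge\gamma D/4$, and therefore $\Pr(\hat P\ge\gamma D/8\mid\mathcal F_k)\ge\gamma/8$. Summing over $k\le K$ proves (c).
\end{proof}

A crowded period may let new packets become old. When the free space is large, the packets absorbed by the buffers more than make up for this.

\begin{lemma}\label{lem:old}
$h\,\E\varphi(Z)\le-hp\kappa T+2\eta Y+\eta\mu T$.
\end{lemma}

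\begin{proof}
We have $Z\le X\le Y\le R$. Since $\varphi$ is increasing, $\varphi(x)\le2x$ on $[0,R]$, and $\varphi(-R)\le-R/2$, we get
\[
\varphi(Z)\le2X-\tfrac R2\one_{\{Z\le-R\}}.
\]
If $D<16R/\gamma$, then $h\le\eta$ by~\eqref{eq:h}. So $h\,\E\varphi(Z)\le2\eta Y$ and $hp\kappa T\le\eta\mu T$, and the claim follows.

Otherwise, $P\ge\gamma D/8$ implies $Z\le2H-2R\le-R$. Parts (b) and (c) of Lemma~\ref{lem:learning} then give
\[
\E\varphi(Z)\le2(p+\eta)Y-\frac{\gamma R}{16}\,p=2(p+\eta)Y-3Hp\le2\eta Y-Hp.
\]
Since $H\ge\kappa T$, the claim follows in this case too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
We apply Lemma~\ref{lem:drift} with the bounded quantity $G=\Phi-N+2\eta Y$. Lemmas~\ref{lem:split}, \ref{lem:service} and~\ref{lem:old} give
\[
\E\Delta\Phi\le-(1-h+hp)\kappa T+2\eta Y+6\eta\mu T.
\]
We have $1-h+hp\ge p$, and $\E\Delta Y\le\mu T-Y$ because $Y'\le A$. So for a queue with $N_i\ge T$, Lemma~\ref{lem:learning}(a) yields
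\[
\E(\Delta N+\kappa\Delta N_i+\Delta G)\le-p\kappa T+8\eta\mu T+\Bigl(p-\frac{3\gamma}4\Bigr)\kappa T=-\frac{\gamma\eps\mu T}{16}<0.\qedhere
\]
\end{proof}

\begin{remark}
Let $m\ge2$, and let each queue restart EXP3 every $W=\lceil8m\ln m/(1-\lmax)^2\rceil$ steps. Rejections count as losses, and a step with an empty queue counts as a round with zero loss. We may then take $\delta=\gamma=(1-\lmax)/2$. For fixed $\lmax$, buffers of size $O\bigl(\frac{m\log m}{\eps}\log^2\frac2\eps\bigr)$ therefore give stability whenever $\lambda\le(1-\eps)\mu$, for any number of queues.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

What a buffer is worth to learning routers depends on its size relative to the period on which they have low regret. If that period is unrestricted, the tight overprovisioning factor is $1/(1-\lmax)$ for all buffer sizes. If the buffer is much larger than the period, the factor tends to $1$. At every buffer size, condition~\eqref{eq:new} guarantees stability, and it contains both stability conditions of \citet{PFT}.

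Three questions remain open. For $b=1$, condition~\eqref{eq:new} is exact for one queue and for identical servers, but we have not determined the stability region of several queues with unequal servers. For uniform priorities and $b\ge2$, our bounds determine the excess capacity only up to a factor of two. Finally, we have shown that the buffer size in Theorem~\ref{thm:large} must grow linearly in $W$, but we have not shown that its dependence on $\eps$ or $\gamma$ is optimal.

\end{document}
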